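\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Modd}{\operatorname{Mod}}
\newcommand{\tM}{\widetilde{M}}

\begin{document}
\title{A short derivation of a presentation of the even spin mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bianchi's theorem on presenting the even spin mapping class group by Dehn twists. An explicit presentation is read off from the action of the Humphries generators on binary strings, and a congruence modulo $16$ determines the types of its relations.
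\end{abstract}
\maketitle

\section{Introduction}

The mapping class group of a closed oriented surface $\Sigma_g$ permutes the spin structures on $\Sigma_g$ in two orbits, even and odd. The stabilizer $\Modd(\Sigma_g)[\xi]$ of an even spin structure $\xi$ is the \emph{even spin mapping class group}. A nonseparating Dehn twist that preserves $\xi$ is called \emph{admissible}.

The homology of these groups was studied by Harer \cite{har}, Randal-Williams \cite{rw} and Sierra \cite{sierra}. Hirose \cite{hir} gave finite generating sets, and generation by admissible twists in large genus is due to Salter \cite{salt}, Calderon--Salter \cite{cs} and Hamenst\"adt \cite{ham}. Bianchi \cite{bia} then found a presentation. Our purpose is to give a simpler proof of his main result.

\begin{theorem*}[Bianchi; see Theorem \ref{thm:main}]
Let $g\ge3$ and let $\xi$ be even. Then $\Modd(\Sigma_g)[\xi]$ has a finite presentation in which every generator is an admissible Dehn twist and every relation is of one of four types:
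\begin{enumerate}
\item a commutation or braid relation between two generators;
\item a hyperelliptic relation of genus $3$ (a single one);
\item a product of lanterns with total exponent $0$;
\item a product of one $3$-chain and of lanterns with total exponent $6$.
\end{enumerate}
\end{theorem*}

As in \cite{bia}, products are understood modulo braids (Definition \ref{def:type}), and the abelianization follows.

\begin{corollary*}[see Corollary \ref{cor:ab}]
If $g\ge3$, then $H_1(\Modd(\Sigma_g)[\xi])\cong\Z/4\Z$.
\end{corollary*}

Bianchi constructs a complex of spin cut-systems with four kinds of faces. He proves that it is simply connected by a long case analysis, extracts a presentation from it, and converts this to Dehn twist generators by Tietze moves. We need no complex, and we apply the Reidemeister--Schreier method to Wajnryb's presentation of the full group. The index is exponential in $g$, so the task is to make the rewriting uniform and to control the relations that come out. Two observations do this.

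First, even spin structures can be encoded as binary strings (Section \ref{sec:spin}), and sorting the strings gives a transversal for which the whole rewriting fits in a small table (Sections \ref{sec:gens} and \ref{sec:pres}). Second, rewriting a relator costs exactly one lantern for each letter that moves the spin structure. Modulo $16$, the signed number of such letters does not depend on the even spin structure we start from (Section \ref{sec:count}). This accounts for the exponents $0$ and $6$, and for the hyperelliptic relation.

The only substantial inputs are the presentations of the full mapping class group by Wajnryb \cite{waj} and Matsumoto \cite{mat}. The proof of the theorem assumes no result on spin mapping class groups, not even generation by twists, and it does not use Rokhlin's theorem. Our presentation is explicit and has $O(g)$ generators. It is not the list of \cite[Theorem 6.1]{bia}, which has fewer generators and relations; see Remarks \ref{rem:size} and \ref{rem:gens}.

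Several ingredients are borrowed. Encoding spin structures by sets of branch points is classical \cite[Chapter IIIa]{mum}. Hirose \cite{hir} used the Reidemeister--Schreier method in genus $2$. The use of lanterns to factor squared twists and Salter's fundamental multitwists is taken from \cite[\S2.3]{bia}, and we reprove what we need. The count of Section \ref{sec:count} was suggested by the quantum representations in which mapping classes permute spin structures up to $16$th roots of unity (compare \cite{bm}).

\section{Spin mapping class groups}\label{sec:spin}

In this section we fix notation and recall the two presentations that we use. Throughout, $g\ge3$ and $M:=\Modd(\Sigma_g)$. Words act from right to left, and $v*w:=vwv^{-1}$.

\subsection{The full mapping class group}

Let $\Sigma_g^1\subset\Sigma_g$ be the complement of an open disk, and let $c_1,\dots,c_{2g}$ be a chain of curves in $\Sigma_g^1$. Let $c_0$ be a boundary curve of a regular neighborhood of $c_1\cup c_2\cup c_3$; it meets $c_4$ once and misses the other $c_i$. Let $F$ be the free group on $t_0,\dots,t_{2g}$, where $t_i$ stands for the twist along $c_i$. The Artin group $A$ is the quotient of $F$ by the \emph{Artin relators}, which say that $t_it_jt_i=t_jt_it_j$ if $c_i$ meets $c_j$, and $t_it_j=t_jt_i$ otherwise. Put
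\begin{gather*}
J_m:=t_m\cdots t_1t_1\cdots t_m,\qquad I:=t_1\cdots t_{2g}t_{2g}\cdots t_1,\qquad \tau_j:=t_{2j+1}t_{2j}t_{2j+2}t_{2j+1},\\
d_2:=(t_4t_3t_2t_1)^{-1}*t_0,\qquad d_i:=(t_0t_4t_3t_1^{-1}\tau_2\cdots\tau_{i-1})*d_{i-1}\quad(3\le i\le g),\\
e_1:=(t_4t_3t_5t_4)^{-1}*t_0,\qquad e_2:=(t_2t_1t_3t_2)^{-1}*e_1,\\
e_3:=\big(t_6t_5t_4t_3t_2\cdot((t_6t_5)^{-1}*e_1)\big)*d_2 .
\end{gather*}

\begin{theorem}[{Wajnryb \cite[Theorems $1'$ and 3]{waj}}]\label{thm:waj}
The group $\Modd(\Sigma_g^1)$ is the quotient of $A$ by the relators
\[
C:=\big((J_4*t_0)\,t_0\big)^{-1}(t_1t_2t_3)^4,\qquad L:=(t_5t_3t_1e_3)^{-1}e_2e_1t_0,
\]
and $M$ is the further quotient by $K:=(d_gI)^{-1}Id_g$.
\end{theorem}

We call the Artin relators, $C$, $L$ and $K$ the \emph{Wajnryb relators}. Here $C$ is a $3$-chain relator, and $L$ is a lantern relator with boundary twists $t_1,t_3,t_5,e_3$. Its four-holed sphere is one of the two halves into which $c_1,c_3,c_5$ cut a regular neighborhood $N$ of $c_1\cup\dots\cup c_5$. The words $e_1,e_2,e_3,d_g$ are conjugates of $t_0$, and the homology classes modulo $2$ of their curves are, in order,
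\begin{equation}\label{eq:classes}
c_1+c_5,\qquad c_3+c_5,\qquad c_1+c_3+c_5,\qquad c_2+c_4+\dots+c_{2g}.
\end{equation}

For $m=2,3$, let $\Gamma_m$ be the Dynkin diagram spanned by $t_0,\dots,t_{2m}$, of type $A_5$ or $E_7$. Deleting $t_1$ leaves a diagram $\Gamma_m'$ of type $A_4$ or $E_6$. Let $\Delta_m,\Delta_m'\in A$ be the fundamental elements, given by reduced words for the longest elements of the Weyl groups.

\begin{theorem}[{Matsumoto \cite{mat}; see \cite[Theorem 2.13]{lp}}]\label{thm:mat}
The group $\Modd(\Sigma_g^1)$ is the quotient of $A$ by the relators $\Delta_2^{-2}(\Delta_2')^4$ and $\Delta_3^{-1}(\Delta_3')^2$.
\end{theorem}

\subsection{Relations modulo braids}

Following Gervais \cite{ger}, let $\tM$ be the group with one generator $t_c$ for each isotopy class of nonseparating curves on $\Sigma_g$, subject only to the braid relations $t_a*t_b=t_{t_a(b)}$. There are obvious maps $F\to A\to\tM\to M$. In $\tM$ we have $w*t_b=t_{w(b)}$ for every $w$, so the kernel of $\tM\to M$ is central. In particular $C$ and $L$ are central in $\tM$. Moreover $K=1$ in $\tM$, since $I$ fixes the curve of $d_g$.

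\begin{definition}\label{def:type}
A word in nonseparating twists is a \emph{product of $m$ $3$-chains and of lanterns with total exponent $\ell$} if it equals $C^mL^\ell$ in $\tM$.
\end{definition}

Thus relators of types (3) and (4) are those equal to $1$ and to $CL^6$ in $\tM$. For type (2), note that the curves of $t_1,\dots,t_6,e_3$ form a $7$-chain in a subsurface of genus $3$. The \emph{hyperelliptic relation} equates two standard expressions for the hyperelliptic involution of this subsurface. Its relator is
\[
H:=(t_1\cdots t_6)^7\,(e_3t_6\cdots t_1t_1\cdots t_6e_3)^{-1}.
\]

\begin{lemma}\label{lem:hyp}
We have $H=C^3L^2$ in $\tM$.
\end{lemma}

\begin{proof}
Put $Z:=(t_1\cdots t_5)^6$. In the braid group $(t_1\cdots t_6)^7=ZJ_6$, and $J_6$ commutes with $t_1,\dots,t_5$. Hence $H=Z\,(J_6*e_3)^{-1}e_3^{-1}$.

The surface $N$ is a double cover of a disk branched at six points. The half twist $ZJ_6$ acts on curves in $N$ as the deck involution. So does $J_6$, because $Z$ is a product of boundary twists of $N$. Thus $J_6$ exchanges the two halves of $N$, and $J_6*t_0=J_4*t_0$ in $\tM$.

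Let $\theta_0:=(t_1t_2t_3)^4$, and define $\theta_1,\theta_2$ from $\theta_0$ by the same conjugations that define $e_1,e_2$ from $e_0:=t_0$. Then $\theta_j=C\,e_j\,(J_6*e_j)$ in $\tM$. The lantern of $L$ projects to a lantern in the disk whose three inner holes contain two branch points each. In the braid group on six strands this lantern reads $Z\,(t_1t_3t_5)^2=\theta_2\theta_1\theta_0$. Twists in different halves of $N$ commute, so in $\tM$
\[
Z\,(t_1t_3t_5)^2=C^3\,(e_2e_1e_0)\,\big(J_6*(e_2e_1e_0)\big)=C^3L^2\,(t_1t_3t_5)^2\,e_3\,(J_6*e_3).\qedhere
\]
\end{proof}

\subsection{Spin structures as strings}

By Johnson \cite{john}, spin structures correspond to functions $q\colon H_1(\Sigma_g;\Z/2\Z)\to\Z/2\Z$ with $q(v+w)=q(v)+q(w)+v\cdot w$. The twist along $c$ fixes $q$ if $q(c)=1$. Otherwise it replaces $q$ by the form $v\mapsto q(v)+v\cdot c$.

Put $n:=2g+1$. Let $X$ be the set of strings $x=x_1\dots x_n$ of zeros and ones whose \emph{weight}, that is, number of ones, is congruent to $g$ modulo $4$. From now on $k$ denotes the weight of a string in $X$. Since $c_1,\dots,c_{2g}$ is a basis of homology, we can define a form $q_x$ by
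\[
q_x(c_i):=1+x_i+x_{i+1}\quad(1\le i\le 2g),\qquad\text{so that}\quad q_x(c_0)=x_1+x_2+x_3+x_4 .
\]
The form determines the string up to complementing all digits. This changes the parity of the weight, so $x\mapsto q_x$ is injective on $X$. The action of the generators is as follows:
\begin{itemize}
\item for $i\ge1$, $t_i$ swaps $x_i$ and $x_{i+1}$;
\item $t_0$ complements $x_1,\dots,x_4$ if their sum is even, and fixes $x$ otherwise.
\end{itemize}
These moves preserve $X$.

Call $i$ a \emph{descent} of $x$ if $i\ge1$ and $x_ix_{i+1}=01$, or if $i=0$ and $x$ begins with $1111$. Applying a descent lowers the weight, or keeps it and moves a one to the left. So repeated descents take every string to the only string without descents,
\[
o:=1^{k_0}0^{n-k_0},\qquad k_0\in\{0,1,2,3\},\quad k_0\equiv g \pmod 4.
\]
Hence $X$ is a single $M$-orbit. It is the even one, since the form of $0101\dots010\in X$ vanishes on the Lagrangian spanned by $c_1,c_3,\dots,c_{2g-1}$. We may therefore take the even spin mapping class group to be the stabilizer $G$ of $o$ in $M$.

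\section{A congruence modulo 16}\label{sec:count}

In this section we count the letters of a word that move a spin structure. For $w\in F$ and $x\in X$, define $\nu(w,x)\in\Z$ by
\[
\nu(t_i,x):=\begin{cases}0&\text{if }t_ix=x,\\ 1&\text{if }t_ix\ne x,\end{cases}
\qquad \nu(vw,x):=\nu(v,wx)+\nu(w,x).
\]
We will use two immediate consequences. If $v$ and $w$ act on $X$ in the same way, then $\nu(v^{-1}w,x)=\nu(w,x)-\nu(v,x)$. Also,
\begin{equation}\label{eq:adm}
\nu(w,x)=0\quad\text{if $w$ is a conjugate of some $t_i$ and $wx=x$.}
\end{equation}
Put $\nu_C:=6$, $\nu_L:=-1$, and $\nu_\rho:=0$ for all other Wajnryb relators $\rho$.

\begin{proposition}\label{prop:16}
The number $\nu(w,x)$ depends only on $x$ and on the image of $w$ in $A$. For every Wajnryb relator $\rho$ and every $x\in X$,
\[
\nu(\rho,x)\equiv\nu_\rho\pmod{16}.
\]
Moreover, $\nu(C,x)=6$ if $x$ begins with $1000$.
\end{proposition}

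\begin{proof}
Write $q:=q_x$. In a positive word $t_{i_\ell}\cdots t_{i_1}$, the $j$-th letter from the right contributes to $\nu$ exactly when $q$ vanishes on the class
\begin{equation}\label{eq:roots}
t_{i_1}\cdots t_{i_{j-1}}(c_{i_j})\in H_1(\Sigma_g;\Z/2\Z).
\end{equation}
For both sides of a commutation relation these classes are $c_i,c_j$. For both sides of a braid relation they are $c_i,c_i+c_j,c_j$. This proves the first claim.

\textbf{Step 1: Matsumoto's relators.} Fix $m\in\{2,3\}$, and let $V$ be the span of $c_1,\dots,c_{2m}$. Map the root lattice of $\Gamma_m$ to $V$ by sending the simple roots to the $c_i$. The simple reflections then act as the twists $t_i$. For a reduced word of the longest element, the classes \eqref{eq:roots} are the images of the positive roots, each root occurring once \cite[VI, \S1.6]{bou}. The longest element permutes the positive roots up to sign. Therefore
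\[
\nu(\Delta_m^j,x)=jR,\qquad \nu((\Delta_m')^j,x)=jR'\qquad(j\ge1),
\]
where $R$ and $R'$ are the numbers of positive roots of $\Gamma_m$ and of $\Gamma_m'$ on which $q$ vanishes.

The twists $t_0,\dots,t_{2m}$ are the Humphries generators in genus $m$, so they act transitively on $V\setminus\{0\}$. As $\Gamma_m$ has $15$, respectively $63$, positive roots, these map bijectively onto $V\setminus\{0\}$. The simple roots of $\Gamma_m'$ give a basis of $V$. Let $q'$ be the quadratic form on $V$ equal to $1$ on this basis. It is invariant under the Weyl group of $\Gamma_m'$, so it equals $1$ on the $10$, respectively $36$, positive roots of $\Gamma_m'$. A form on $V$ takes the value $1$ exactly $2^{2m-1}\pm2^{m-1}$ times, hence at most $10$, respectively $36$, times. So these roots are all the vectors with $q'=1$, and $\sum_{v\in V}(-1)^{q'(v)}=-2^m$. It follows that
\[
2R'-R=1-\sum_{v\in V}\frac{1+(-1)^{q(v)}}{2}\,(-1)^{q'(v)}=1+2^{m-1}-2^{2m-1}\varepsilon .
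\]
Here $\varepsilon=1$ if the linear function $q|_V+q'$ is zero, and $\varepsilon=0$ otherwise. Thus $\nu$ takes the value $6-16\varepsilon$ on the first relator of Theorem \ref{thm:mat}, and $5-32\varepsilon$ on the second.

\textbf{Step 2: the chain and the lantern.} Consider the words $w$ that act trivially on $X$ and for which $\nu(w,\cdot)$ is constant modulo $16$. They form a normal subgroup of $F$. By Step 1 and Theorem \ref{thm:mat}, it contains every relator of $\Modd(\Sigma_g^1)$. So it is enough to evaluate each of $C$ and $L$ at one string.

If $x=1000\dots$, then $t_0$ and $J_4*t_0$ fix $x$ and contribute nothing, by \eqref{eq:adm}. In the full twist $(t_1t_2t_3)^4$ the one crosses each of the three zeros twice. Hence $\nu(C,x)=6$.

If $x=100100\dots$, then $q(c_1)=q(c_3)=q(c_0)=0$ and $q(c_5)=1$. By \eqref{eq:classes}, $q$ equals $1$ on the curves of $e_1,e_2,e_3$. The twists of the lantern do not change these values. So only $t_0,t_1,t_3$ contribute, and $\nu(L,x)=1-2=-1$.

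\textbf{Step 3: the relator $K$.} The pure braid $I$ carries the first digit across all the others and back. Hence $\nu(I,x)=2\mu(x)$, where $\mu(x)$ is the number of digits different from $x_1$, and
\[
\nu(K,x)=2\mu(d_gx)-2\mu(x).
\]
Suppose that $d_gx\ne x$. By \eqref{eq:classes}, $d_g$ changes $q(c_1)$ and fixes $q(c_2),\dots,q(c_{2g})$, so $\mu(x)+\mu(d_gx)=2g$. Each summand counts the ones or the zeros of a string in $X$, and so is congruent to $g$ or $g+1$ modulo $4$. Both must therefore be congruent to $g$, and $\nu(K,x)=4(g-\mu(x))\equiv0\pmod{16}$.
\end{proof}

\section{Dehn twist generators}\label{sec:gens}

We now choose a transversal, list the generators, and express in terms of them the other elements that the rewriting will produce.

\subsection{The transversal}

Define $u_x\in A$ by
\[
u_o:=1,\qquad u_x:=u_{t_ix}\,t_i\quad\text{if $i$ is a descent of $x$.}
\]
Two descents of $x$ involve disjoint sets of positions. So the corresponding generators commute, and each remains a descent after the other is applied. By induction, $u_x$ does not depend on the choices. Clearly $u_xx=o$. We write $u_k$ for $u_x$ when $x=1^k0^{n-k}$ is sorted.

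If $j$ is a descent of $x$ and $x':=t_jx$, then
\begin{align}
u_x*w&=u_{x'}*w&&\text{if $w$ commutes with $t_j$,}\label{eq:far}\\
u_x*t_i&=(u_{x'}*t_i)^{-1}*(u_{x'}*t_j)&&\text{if $c_i$ meets $c_j$.}\label{eq:near}
\end{align}
The second rule is the braid relation $t_j*t_i=t_i^{-1}*t_j$.

\begin{lemma}\label{lem:slide}
Put $a_i:=t_i$ for $k_0<i\le2g$, and $b_s:=u_k*t_{k-s}$ for $1\le s<k$. Then $b_s$ does not depend on $k$. Let $x$ have weight $k$, let $i\ge1$, and put $s:=x_{i+1}+\dots+x_n$. Then, in $A$,
\[
u_x*t_i=\begin{cases}
a_{i+s}&\text{if }x_ix_{i+1}=00,\\
b_s&\text{if }x_ix_{i+1}=11,\\
(a_{k+1}\cdots a_{i+s}\,b_1\cdots b_s)^{-1}*(u_k*t_k)&\text{if }x_ix_{i+1}=10.
\end{cases}
\]
Moreover, $u_x*t_0$ depends only on $k$ and on the number of ones among $x_1,\dots,x_4$. If that number is $0$, then $u_x*t_0=u_{k+4}*t_0$.
\end{lemma}

\begin{proof}
We have $u_x=u_k\sigma$, where $\sigma$ is the positive braid that sorts $x$. Two adjacent equal digits run parallel in $\sigma$. So $\sigma*t_i=t_{i+s}$ in the first case, and $\sigma*t_i=t_{k-s}$ in the second. The descents in $u_k$ involve only the first $k$ positions, so $u_k$ commutes with $t_j$ for $j>k$. This gives the first two formulas. If $s<k-4$, then $t_{k-s}$ commutes with $t_0$, and applying the second formula to $0^41^{k-4}0^{n-k}$ gives $u_k*t_{k-s}=u_{k-4}*t_{k-4-s}$. So $b_s$ is well defined.

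For the third formula we induct on the length of $\sigma$. If $x$ is sorted, then $i=k$ and $s=0$, and both products are empty. Otherwise pick a descent $j\ge1$, necessarily different from $i$. If $|i-j|>1$, apply \eqref{eq:far}. If $j=i+1$, the descent turns $101$ into $110$, and by \eqref{eq:near} we conjugate the expression for $(i+1,s-1)$ by $b_s^{-1}$. If $j=i-1$, it turns $010$ into $100$, and we conjugate the expression for $(i-1,s)$ by $a_{i+s}^{-1}$, which commutes with $b_1,\dots,b_s$. In each case we get the stated expression.

Finally, the first four digits and the remaining ones can be sorted separately by descents that commute with $t_0$. If $x$ begins with $0000$, then $0$ is a descent of $t_0x$, so $u_x*t_0=u_{t_0x}*t_0=u_{k+4}*t_0$.
\end{proof}

\subsection{The generators}

For $2\le k\le n-2$, let $x^{(k)}$ be the lexicographically first string of weight $k$ that begins with $1001$ and has $x_5=x_6$. It exists because $n\ge7$, and $x^{(g)}$ begins with $100100$. Put $e_4:=t_5$ and $f:=t_4t_3t_0t_4$. By \eqref{eq:classes}, the twists $e_1,\dots,e_4$ fix $x^{(k)}$. Also $f$ fixes $x^{(g)}$, since both $t_0$ and $t_3$ fix $100010\dots$. Let $Y$ be the following finite family:
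\begin{itemize}
\item the $a_i$ and the $b_s$;
\item $y_k:=u_x*t_0$ for $x=1000\dots$ of weight $k$, and $y_k':=u_x*t_0$ for $x=1110\dots$ of weight $k$, whenever such strings exist;
\item $z_{k,j}:=u_{x^{(k)}}*e_j$ and $z_j':=u_{x^{(g)}}*(f*e_j)$, for $2\le k\le n-2$ and $1\le j\le4$;
\item $z:=u_{g+4}*e_3$.
\end{itemize}
Each member of $Y$ is given in the form $u_x*w$, where $w\in F$ is a conjugate of some $t_i$ and fixes $x$ (for $a_i$, take $x=o$). So each is an admissible twist in $G$. Repetitions in the list are harmless.

Conjugation by $u_{g+4}$ takes $t_1,\dots,t_6,e_3$ to $b_{g+3},\dots,b_{g-2},z$. We denote by $H_Y$ the hyperelliptic relator of this $7$-chain, which is a word in $Y$.

\subsection{Squared twists and multitwists}

Put $p:=t_0t_1^{-1}t_3^{-1}$. This multitwist fixes every string $x$ that begins with $1001$, and $\nu(p,x)=-1$ for such $x$. Define words in $Y$ by
\begin{gather}
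P_k:=z_{k,1}^{-1}z_{k,2}^{-1}z_{k,3}z_{k,4},\qquad P':=(z_1')^{-1}(z_2')^{-1}z_3'z_4',\notag\\
S_g:=(b_1\cdots b_{g-1})*(P_gP')^{-1}.\notag
\end{gather}
Starting from $S_g$ and moving along the sequence $\dots,D_k,S_k,D_{k+4},S_{k+4},\dots$ in both directions, define words $S_k$ ($0<k<n$) and $D_k$ ($4\le k\le n$) by
\begin{align}
S_k&=(b_1\cdots b_{k-4}\,a_k^{-1})*D_k&&(4\le k<n),\label{eq:SD}\\
S_k&=(a_{k+1}a_{k+2}a_{k+3}\,b_1\cdots b_{k-1}\,y_k)*D_{k+4}&&(1\le k\le n-4).\label{eq:DS}
\end{align}

\begin{lemma}\label{lem:words}
In $\tM$ we have
\[
P_k=(u_x*p)\,L^{-1},\qquad S_k=(u_k*t_k^2)\,L^2,\qquad D_k=(u_k*t_0^2)\,L^2,
\]
where $x$ is any string of weight $k$ that begins with $1001$.
\end{lemma}

\begin{proof}
The boundary twists of a lantern commute with all its twists, so the definition of $L$ gives $pL^{-1}=e_1^{-1}e_2^{-1}e_3e_4$. This proves the first formula for $x=x^{(k)}$. The general case follows from \eqref{eq:far}, since $p$ commutes with $t_i$ for $i\ge5$.

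By the Artin relations, conjugation by $f$ swaps $t_0$ and $t_3$ and fixes $t_1$. Hence $p\,(f*p)=t_1^{-2}$, and $(P_gP')^{-1}=(u_{x^{(g)}}*t_1^2)L^2$. Lemma \ref{lem:slide} with $i=1$ and $s=g-1$ now gives the formula for $S_g$.

It remains to check that \eqref{eq:SD} and \eqref{eq:DS} hold with $u_k*t_k$ in place of $S_k$ and $u_k*t_0$ in place of $D_k$. Apply \eqref{eq:near} to a string $11110\dots$ of weight $k$, with $(i,j)=(4,0)$. By Lemma \ref{lem:slide} it reads
\[
(b_1\cdots b_{k-4})^{-1}*(u_k*t_k)=a_k^{-1}*(u_k*t_0).
\]
For a string $00001\dots$ of weight $k$ and $(i,j)=(0,4)$, it reads
\[
u_{k+4}*t_0=y_k^{-1}*\big((a_{k+1}a_{k+2}a_{k+3}\,b_1\cdots b_{k-1})^{-1}*(u_k*t_k)\big).
\]
These are the required identities.
\end{proof}

\section{A finite presentation}\label{sec:pres}

\subsection{The rewriting}

To $w\in F$ and $x\in X$ we associate an element $[w]_x$ of the free group on $Y$. It is determined by the rule $[vw]_x=[v]_{wx}[w]_x$ and by the following table, where $x$ has weight $k$ and $s=x_{i+1}+\dots+x_n$:
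\[
\begin{array}{c|c}
x_ix_{i+1}&[t_i]_x\quad(i\ge1)\\ \hline
00&a_{i+s}\\
11&b_s\\
01&1\\
10&(a_{k+1}\cdots a_{i+s}\,b_1\cdots b_s)^{-1}*S_k
\end{array}
\qquad
\begin{array}{c|c}
x_1+\dots+x_4&[t_0]_x\\ \hline
0&D_{k+4}\\
1&y_k\\
2&[v^{-1}t_1t_3]_{vx}\,P_k\,[v]_x\\
3&y_k'\\
4&1
\end{array}
\]
In the middle row on the right, $v$ is $1$, $t_1$, $t_3$, $t_1t_2$, $t_3t_2$ or $t_1t_3$ according as $x$ begins with $1001$, $0101$, $1010$, $0011$, $1100$ or $0110$. Thus $vx$ begins with $1001$, and this entry refers only to the table on the left.

\begin{proposition}\label{prop:rewrite}
If $w\in F$ fixes $x\in X$, then $[w]_x=(u_x*w)\,L^{\nu(w,x)}$ in $\tM$.
\end{proposition}

\begin{proof}
Put $\hat u_x:=u_xL^{\nu(u_x,x)}$, so that $\hat u_x=\hat u_{t_ix}t_iL$ when $i$ is a descent of $x$. We prove that, for all $w$ and $x$,
\begin{equation}\label{eq:rewrite}
[w]_x=\hat u_{wx}\,w\,\hat u_x^{-1}\,L^{\nu(w,x)}.
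\end{equation}
Both sides obey the same product rule, so we may assume that $w=t_i$.

If $t_i$ fixes $x$, the right side is $u_x*t_i$, which is the entry of the table by Lemma \ref{lem:slide}. If $i$ is a descent of $x$, both sides are $1$. If $i$ is a descent of $t_ix$, the right side is $(u_x*t_i^2)L^2$, which is the entry of the table by Lemmas \ref{lem:slide} and \ref{lem:words}.

In the only remaining case, $i=0$ and $x_1+\dots+x_4=2$. Then $t_0=(v^{-1}t_1t_3)\,p\,v$ in $A$, and the right side of \eqref{eq:rewrite} depends only on the image of $w$ in $A$. We already know \eqref{eq:rewrite} for the outer factors. For the factor $p$ at the string $vx$, the right side is $(u_{vx}*p)L^{-1}=P_k$.
\end{proof}

\subsection{The relations}

Fix the string $x^\circ:=1000\,1^{g-1}0^{g-2}$, and put
\[
\Phi:=[C]_{x^\circ},\qquad \Omega:=\Phi^3H_Y^{-1},\qquad m(\rho,x):=\frac{\nu(\rho,x)-\nu_\rho}{16}.
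\]
By Proposition \ref{prop:16}, $m(\rho,x)$ is an integer and $m(C,x^\circ)=0$.

\begin{theorem}\label{thm:main}
For $g\ge3$, the even spin mapping class group $G$ is presented by the admissible twists in $Y$ and the following relations:
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item two generators commute if their curves are disjoint, and satisfy the braid relation if their curves meet once;
\item the hyperelliptic relation $H_Y=1$;
\item $y=[w]_x$, for every generator $y=u_x*w$;
\item $[\rho]_x=\Omega^{m(\rho,x)}$, for every Wajnryb relator $\rho$ and every $x\in X$.
\end{enumerate}
The relations \textup{(R4)} with $\rho=C$ are products of one $3$-chain and of lanterns with total exponent $6$. The other relations in \textup{(R3)} and \textup{(R4)} are products of lanterns with total exponent $0$.
\end{theorem}

\begin{proof}
We first determine the types. A Wajnryb relator $\rho$ is central in $\tM$, so Proposition \ref{prop:rewrite} gives $[\rho]_x=\rho L^{\nu(\rho,x)}$. In particular $\Phi=CL^6$, and Lemma \ref{lem:hyp} gives
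\[
\Omega=(CL^6)^3(C^3L^2)^{-1}=L^{16}.
\]
So the relator $[\rho]_x\Omega^{-m(\rho,x)}$ equals $\rho L^{\nu_\rho}$ in $\tM$. This is $CL^6$ if $\rho=C$, and $1$ in all other cases. The relations (R3) hold in $\tM$ by Proposition \ref{prop:rewrite} and \eqref{eq:adm}.

Let $\mathcal G$ be the group with the stated presentation. All its relations hold in $M$, so there is a natural map $\pi\colon\mathcal G\to G$. The case $(\rho,x)=(C,x^\circ)$ of (R4) says that $\Phi=1$ in $\mathcal G$. With (R2) this gives $\Omega=1$, and hence $[\rho]_x=1$ in $\mathcal G$ for all $\rho$ and $x$.

The map $w\mapsto[w]_o$ is a homomorphism from the stabilizer of $o$ in $F$ to $\mathcal G$. For any $v\in F$, it sends $v*\rho$ to a conjugate of $[\rho]_{v^{-1}o}=1$. By Theorem \ref{thm:waj}, it descends to a homomorphism $\psi\colon G\to\mathcal G$. Proposition \ref{prop:rewrite} at $x=o$ shows that $\pi\psi$ is the identity. Finally, write $u_x$ as a word made of descents. Then $[u_x]_x=1$, so for each generator $y=u_x*w$ we get $\psi(\pi(y))=[w]_x=y$ by (R3). Thus $\pi$ is an isomorphism.
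\end{proof}

\subsection{Consequences and remarks}

The spin change of coordinates principle \cite[Section 4]{salt} says in particular that all admissible twists are conjugate in $G$. We use this only in the next corollary and in Remark \ref{rem:gens}.

\begin{corollary}[\cite{rw,sierra,bia}]\label{cor:ab}
If $g\ge3$, the abelianization of $G$ is $\Z/4\Z$.
\end{corollary}

\begin{proof}
All the generators have the same image, so the abelianization is the quotient of $\Z$ by the exponent sums of the relators. The exponent sum is well defined on $\tM$, and it equals $10$ on $C$ and $-1$ on $L$. On our relators it therefore takes the values $0$, $28$ and $4$.
\end{proof}

\begin{remark}
The presentation in \cite{bia} contains a $5$-chain relation (S2) and a hyperelliptic relation (S3). The first is our relation $H=1$, rewritten as in the first paragraph of the proof of Lemma \ref{lem:hyp}. The second is obtained by squaring both sides of ours. So (R2) does the work of both.

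The squared form alone would not suffice. By Endo--Nagami \cite{en}, the relators $C$ and $L$ have signatures $-6$ and $1$. Hence relators of types (1), (3) and (4) have signature $0$, while $H$ has signature $-16$ and its squared form has signature $\pm32$.
\end{remark}

\begin{remark}\label{rem:size}
Omitting $\rho=K$, the same proof presents the even spin mapping class group of $\Sigma_g^1$. Also, although $X$ is exponentially large, only polynomially many relations are needed. Indeed, $[t_i]_x$ depends only on $i$, $k$, $s$ and at most four digits of $x$, so the relators $\rho\ne K$ give polynomially many distinct relations. In $\Modd(\Sigma_g^1)$, the element $K$ commutes with $t_2,\dots,t_{2g}$. So for $\rho=K$ it is enough to take the $O(g)$ strings in which $x_2\dots x_n$ is sorted.
\end{remark}

\begin{remark}\label{rem:gens}
The theorem transfers to any finite generating set $Y'$ of admissible twists that contains a $7$-chain of the above kind, such as the one in \cite{bia}. Each member of $Y$ is a conjugate of a member of $Y'$ by a word in $Y'$, and vice versa. These equalities hold in $\tM$, so the Tietze moves from $Y$ to $Y'$ preserve the class of every relator in $\tM$ and add only relators of type (3). One then adds the hyperelliptic relator of the new chain, and divides the old one by it to get another relator of type (3).
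\end{remark}

\end{document}
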